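\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}

\title{Counting Freemasons by Waiting Times:\\ A Short Analysis of Consensus Voting in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social group meets two random candidates in every round, and admits one of them only if all its members are closer to that candidate than to the other. Suzuki and Vetta proved that the expected size of the group after $T$ rounds is $\Theta(T^{1/8})$ in the unit ball of the plane, and lies between $\Omega(\ln T)$ and $O(\ln T\cdot\ln\ln T)$ in the unit square. We give a short, self-contained proof. All four bounds follow from one geometric lemma and one waiting-time estimate. The same tools settle the problem those authors left open: the answer for the square is $\Theta(\ln T\cdot\ln\ln T)$.
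\end{abstract}

\section{Introduction}

How fast does a club grow when every member holds a veto? Alon, Feldman, Mansour, Oren and Tennenholtz~\cite{Alon} proposed the following model. People are points of a space $K$. The initial group $G^0$ consists of a fixed number $k\ge1$ of independent uniform points. In round $t$, two new independent uniform points apply, and each member of $G^{t-1}$ votes for the nearer one. Under \emph{consensus voting}, a candidate who receives every vote is admitted, and nobody is admitted if the vote is split. The resulting group is $G^t$.

When $K$ is an interval, the expected group size grows logarithmically. Suzuki and Vetta~\cite{SV} discovered that in the Euclidean plane the growth rate depends on the shape of $K$. Their main result is the following pair of theorems. Throughout, $T\ge3$. We write $f\lesssim g$ if $f\le cg$ for a constant $c$ depending only on $K$ and $k$, and $f\cong g$ if $f\lesssim g\lesssim f$.

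\begin{theorem}[\cite{SV}]\label{thm:square}
In the unit square $\mathbb H=[0,1]^2$, we have \ $\ln T\lesssim\E[|G^T|]\lesssim\ln T\cdot\ln\ln T$.
\end{theorem}

\begin{theorem}[\cite{SV}]\label{thm:ball}
In the unit ball $\mathbb B\subseteq\mathbb R^2$, we have \ $\E[|G^T|]\cong T^{1/8}$.
\end{theorem}

Our purpose is to prove these theorems simply. The idea is to fix a pair of candidates and ask \emph{for how many rounds that pair would produce a winner}. It can do so only while a certain cap of $K$ contains no member. If each round fills that cap with probability at least $q$, then the expected number of such rounds is at most $\min\{T,1/q\}$. Integrating this quantity over all pairs, in polar coordinates about the winner, bounds the expected number of admissions in any region.

Section~\ref{sec:geometry} estimates $q$ for an arbitrary convex domain, and Section~\ref{sec:tools} makes the waiting-time argument precise. Sections~\ref{sec:lower} and~\ref{sec:upper} deduce the lower and upper bounds, which completes the proof of Theorems~\ref{thm:square} and~\ref{thm:ball}. Section~\ref{sec:gap} is not needed for those theorems. It closes the gap in Theorem~\ref{thm:square}, answering a question from the conclusion of~\cite{SV}.

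\begin{theorem}\label{thm:tight}
In the unit square, we have \ $\E[|G^T|]\cong\ln T\cdot\ln\ln T$.
\end{theorem}

\subsection{Background and Related Work}

Spatial models of voting go back to Hotelling~\cite{Hot}, Black~\cite{Bla} and Downs~\cite{Dow}, and Colomer~\cite{Col} studied the geometry of the unanimity rule. Alon et al.~\cite{Alon} analyzed several admission rules on an interval. Feldheim and Feldheim~\cite{FF} extended the analysis of one of these, a quorum rule with a veto, to arbitrary distributions on the line.

The closest work is~\cite{SV}, which contains the only earlier proof of Theorems~\ref{thm:square} and~\ref{thm:ball} that we know of. We assume none of its results, but we keep several of its ideas. These are the description of an election by caps, the geometric decay of the probability that a cap stays empty, and the choice of caps for the two lower bounds. Our cap estimates for the ball and the square are also versions of its Lemmas~4.1 and~4.3. The simplification comes in three places.
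\begin{itemize}
\item In~\cite{SV}, the cap estimates come from a formula involving intersections of balls, which is then bounded separately in each domain. Here both come from the area of a circular sector.
\item The upper bounds in~\cite{SV} treat one round at a time. They require the distribution function of a statistic of the random bisector, and Lemmas~5.1 and~5.3 there bound it by long coordinate calculations. We sum over the rounds first, and then need only the length of a chord.
\item The lower bound for the square in~\cite{SV} conditions on the convex hull of the group containing a central square, and follows the conditioned process. We apply our counting bound to the corners and use Markov's inequality. The lower bound for the ball also becomes a direct count of occupied caps.
\end{itemize}
Integrating over the direction and position of a chord, and packing disjoint caps, are standard devices in the theory of random polytopes; see R\'enyi and Sulanke~\cite{RS} and B\'ar\'any and Larman~\cite{BL}. Our sector is a piece of the usual normal cone at a vertex of a convex set.

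\section{The Geometry of an Election}\label{sec:geometry}

Let $K\subseteq\mathbb R^2$ be compact and convex with non-empty interior. Ties have probability zero, so we say that $v$ \emph{prefers} $w$ to $w'$ if $|v-w|<|v-w'|$. Put $u_\theta=(\cos\theta,\sin\theta)$, and define the \emph{depth} of $v\in K$ in direction $\theta$ to be
\[
h_\theta(v)=u_\theta\cdot v-\min_{z\in K}u_\theta\cdot z .
\]
For $0<h<\max_K h_\theta$, the set $A(\theta,h)=\{v\in K: h_\theta(v)\le h\}$ is a \emph{cap} of \emph{height} $h$. Its \emph{chord} is the segment $\{v\in K:h_\theta(v)=h\}$.

We describe an ordered pair of candidates as $(w,w')$ with $w'=w-\rho u_\theta$ and $\rho>0$. Then
\begin{equation}\label{eq:prefer}
|v-w'|^2-|v-w|^2=2\rho\,\big(u_\theta\cdot(v-w)+\rho/2\big).
\end{equation}

\begin{lemma}\label{lem:vote}
Let the candidates be $w$ and $w'=w-\rho u_\theta$, and let $h=h_\theta(w)$. Then $\rho\le h$. If $A(\theta,h)$ contains no member, then $w$ is admitted. If $w$ is admitted, then $A(\theta,h/2)$ contained no member.
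\end{lemma}

\begin{proof}
We have $h-\rho=h_\theta(w')\ge0$. By~\eqref{eq:prefer}, a member $v$ prefers $w$ exactly when $h_\theta(v)>h-\rho/2$, and this threshold lies between $h/2$ and $h$.
\end{proof}

For a cap $A$ and independent uniform points $w,w'\in K$, define
\[
q(A)=\Pr\big[\,w\in A,\text{ and every point of }K\setminus A\text{ prefers }w\text{ to }w'\,\big].
\]
Thus, whenever $A$ contains no member, the next round admits someone in $A$ with probability at least $q(A)$. We abbreviate $q(A(\theta,h))$ to $q(\theta,h)$.

\begin{lemma}\label{lem:sector}
Let $A$ be a cap whose chord has length $L$. Suppose that $A$ contains a disc of radius $r$, whose centre is at distance $D$ from the nearer endpoint of the chord. Then
\[
q(A)\ \gtrsim\ r^4\ln(2+L/D).
\]
In particular, $q(A)\gtrsim r^4$.
\end{lemma}

\begin{proof}
Let $o$ be the centre of the disc. Let $z_1,z_2$ be the endpoints of the chord, with $D=|o-z_1|$ and $D'=|o-z_2|$. Note that $r\le D\le D'$.

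First fix a point $w$ such that $A$ contains the disc of radius $r/4$ about $w$. The unit vectors $u$ satisfying $u\cdot(z_1-w)\ge0$ and $u\cdot(z_2-w)\ge0$ form an arc of length
\[
\pi-\angle z_1wz_2\ \ge\ \angle wz_1z_2\ \ge\ \sin\angle wz_1z_2\ \ge\ \frac{r}{4|w-z_1|}.
\]
For any $v\in K\setminus A$, the segment $wv$ crosses the chord, so $v-w$ is a non-negative combination of $z_1-w$ and $z_2-w$. Hence $u\cdot(v-w)\ge0$ for all $u$ in the arc, and by~\eqref{eq:prefer}, $v$ prefers $w$ to $w-\rho u$ for all $\rho>0$. Taking $\rho\le r/4$, we obtain a sector of suitable points $w'\in K$, of area $\gtrsim r^3/|w-z_1|$.

Now vary $w$. By convexity, $A$ contains every disc of radius $r/2$ centred on the segment from $o$ to $(o+z_2)/2$. So $w$ may be any point of the rectangle of width $r/2$ that has this segment as its axis. If $w$ lies at distance $\xi$ along the axis, then $|w-z_1|\le D+\xi+r/4\le 2D+\xi$. Therefore
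\[
q(A)\ \gtrsim\ r\int_0^{D'/2}\frac{r^3}{2D+\xi}\,d\xi\ =\ r^4\ln\Big(1+\frac{D'}{4D}\Big).
\]
Finally, $D'\ge D$ and $2D'\ge L$ give $D'/(4D)\ge(2+L/D)/16$, and $\ln(1+x/16)\ge\frac1{16}\ln(1+x)$ for $x\ge0$.
\end{proof}

\section{Tools for Bounding Expected Group Size}\label{sec:tools}

The event defining $q(A)$ depends only on the two candidates. If it occurs in some round, then after that round $A$ contains a member, either old or new. Since the candidates of different rounds are independent,
\begin{equation}\label{eq:empty}
\Pr[\,G^t\cap A=\emptyset\,]\ \le\ (1-q(A))^t .
\end{equation}

For a measurable region $R\subseteq K$, let $N_T(R)$ be the expected number of candidates in $R$ admitted during rounds $1,\dots,T$. In particular, $\E[|G^T|]=k+N_T(K)$. Let $L_R(\theta,h)$ be the length of the part of the chord of $A(\theta,h)$ that lies in $R$, and let $\rho_\theta(w)=\max\{\rho: w-\rho u_\theta\in K\}$.

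\begin{theorem}\label{thm:count}
For every measurable $R\subseteq K$ and every positive integer $T$,
\begin{align}
N_T(R)\ &\lesssim\ \int_0^{2\pi}\!\!\int_R\rho_\theta(w)^2\,\min\Big\{T,\frac1{q(\theta,h_\theta(w)/2)}\Big\}\,dw\,d\theta\label{eq:count1}\\
&\le\ \int_0^{2\pi}\!\!\int h^2\,L_R(\theta,h)\,\min\Big\{T,\frac1{q(\theta,h/2)}\Big\}\,dh\,d\theta,\label{eq:count2}
\end{align}
where $h$ ranges over the heights of caps in direction $\theta$.
\end{theorem}

\begin{proof}
By symmetry it suffices to count wins by the first candidate, $w$. Fix $w$ and $w'=w-\rho u_\theta$, and put $q=q(\theta,h_\theta(w)/2)$. The candidates of round $t+1$ are independent of $G^t$. So if this pair applies in that round, then $w$ is admitted with probability at most $(1-q)^t$, by Lemma~\ref{lem:vote} and~\eqref{eq:empty}. The sum of these bounds over $0\le t<T$ is at most $\min\{T,1/q\}$.

Now integrate over $w\in R$ and $w'\in K$, using $dw'=\rho\,d\rho\,d\theta$ with $0<\rho\le\rho_\theta(w)$. This gives~\eqref{eq:count1}. For~\eqref{eq:count2}, use $\rho_\theta(w)\le h_\theta(w)$ and slice $R$ by depth.
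\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Unit Ball}

A cap of $\mathbb B$ of height $h$ contains a disc of diameter $h$. So Lemma~\ref{lem:sector} gives
\begin{equation}\label{eq:qball}
q(\theta,h)\ \gtrsim\ h^4 .
\end{equation}

\begin{theorem}
In the unit ball, $\E[|G^T|]\gtrsim T^{1/8}$.
\end{theorem}

\begin{proof}
A cap of height $h=T^{-1/4}$ cuts off a boundary arc of length $2\arccos(1-h)\lesssim\sqrt h$. Hence there are $\gtrsim T^{1/8}$ pairwise disjoint caps of this height. By~\eqref{eq:empty} and~\eqref{eq:qball}, each of them contains a member of $G^T$ with probability at least $1-e^{-Tq(\theta,h)}\gtrsim1$.
\end{proof}

\subsection{The Unit Square}

We will apply Theorem~\ref{thm:count} only to regions that are invariant under the eight symmetries of $\mathbb H$. At the cost of a factor $8$, we may then restrict its integrals to $0\le\theta\le\pi/4$. For these directions, $h_\theta(x,y)=x\cos\theta+y\sin\theta\le\sqrt2$. Put
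\[
\lambda(x)=\ln(8/x),
\]
and note that $\lambda(x)>1$ for $0<x\le\sqrt2+\pi/4$.

\begin{lemma}\label{lem:qsquare}
If $0\le\theta\le\pi/4$ and $0<h<\cos\theta+\sin\theta$, then \ $q(\theta,h/2)\gtrsim h^4\lambda(h+\theta)\ge h^4$.
\end{lemma}

\begin{proof}
The cap $A(\theta,h/2)$ contains $[0,h/4]^2$, and hence the disc of radius $h/8$ about $(h/8,h/8)$. One endpoint of its chord is $(h/(2\cos\theta),0)$, so in Lemma~\ref{lem:sector} we have $D\le h$. The other endpoint has ordinate $\min\{1,h/(2\sin\theta)\}$, so $L\ge h/(2(h+\theta))$. It remains to note that $(2+\frac1{2x})^4\ge 8/x$ for $x=h+\theta$.
\end{proof}

\begin{theorem}\label{thm:lowsquare}
In the unit square, $\E[|G^T|]\gtrsim\ln T$.
\end{theorem}

\begin{proof}
Let $t\ge1$ and $a=\kappa t^{-1/4}$, where $\kappa<1/2$ is a small constant. Let $R$ be the union of the four corner squares of side $a$. It lies in the two strips $y\le a$ and $y\ge1-a$. A chord with $0\le\theta\le\pi/4$ meets these strips in total length at most $2a/\cos\theta\le3a$. So by~\eqref{eq:count2} and Lemma~\ref{lem:qsquare},
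\begin{equation}\label{eq:strips}
N_t(R)\ \lesssim\ a\int_0^\infty h^2\min\{t,h^{-4}\}\,dh\ \lesssim\ a\,t^{1/4}\ =\ \kappa .
\end{equation}
The expected number of initial members in $R$ is $4ka^2\lesssim\kappa$. Thus, for small enough $\kappa$, Markov's inequality shows that $G^t\cap R=\emptyset$ with probability at least $1/2$.

The cap $A=\{(x,y)\in\mathbb H:x+y\le a\}$ lies in $R$ and contains a disc of radius $a/4$. By Lemma~\ref{lem:sector}, round $t+1$ admits someone with probability at least $q(A)/2\gtrsim a^4\gtrsim1/t$. Now sum over $t<T$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In both domains we apply~\eqref{eq:count2} with $R=K$, and split the integral at height $\varepsilon=T^{-1/4}$.

\subsection{The Unit Ball}

\begin{theorem}
In the unit ball, $\E[|G^T|]\lesssim T^{1/8}$.
\end{theorem}

\begin{proof}
The chord at depth $h$ has length $2\sqrt{h(2-h)}\lesssim\sqrt h$. By~\eqref{eq:count2} and~\eqref{eq:qball},
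\[
N_T(\mathbb B)\ \lesssim\ \int_0^2h^{5/2}\min\{T,h^{-4}\}\,dh\ \lesssim\ T\varepsilon^{7/2}+\varepsilon^{-1/2}\ =\ 2\,T^{1/8}.\qedhere
\]
\end{proof}

\subsection{The Unit Square}

\begin{theorem}\label{thm:upsquare}
In the unit square, $\E[|G^T|]\lesssim\ln T\cdot\ln\ln T$.
\end{theorem}

\begin{proof}
For $0\le\theta\le\pi/4$, the chord at depth $h$ has length at most $\min\{1,h/\sin\theta\}/\cos\theta\lesssim h/(h+\theta)$. By~\eqref{eq:count2} and Lemma~\ref{lem:qsquare},
\[
N_T(\mathbb H)\ \lesssim\ T\int_0^\varepsilon h^3\int_0^{\pi/4}\frac{d\theta}{h+\theta}\,dh\ +\ \int_\varepsilon^{\sqrt2}\frac1h\int_0^{\pi/4}\frac{d\theta}{(h+\theta)\,\lambda(h+\theta)}\,dh .
\]
Since $\lambda'(x)=-1/x$, the two inner integrals are at most $\lambda(h)$ and $\ln\lambda(h)$ respectively. Hence
\[
N_T(\mathbb H)\ \lesssim\ T\varepsilon^4\lambda(\varepsilon)+\lambda(\varepsilon)\ln\lambda(\varepsilon)\ \lesssim\ \ln T\cdot\ln\ln T.\qedhere
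\]
\end{proof}

This completes the proof of Theorems~\ref{thm:square} and~\ref{thm:ball}.

\section{Closing the Gap for the Unit Square}\label{sec:gap}

The proof of Theorem~\ref{thm:lowsquare} used an empty square at a corner. To gain the factor $\ln\ln T$, we use empty rectangles of many different shapes.

\begin{lemma}\label{lem:rect}
There is a constant $0<\kappa\le1$ with the following property. Let $t^{-1/8}\le s\le1/2$, and put $a=\kappa\,(t\lambda(s))^{-1/4}$ and $b=a/s$. Then, with probability at least $1/2$, the rectangle $[0,a]\times[0,b]$ contains no member of $G^t$.
\end{lemma}

\begin{proof}
Note that $a\le b\le t^{-1/8}\le1/2$. Let $R$ be the union of the eight images of the rectangle under the symmetries of $\mathbb H$. We bound $N_t(R)$ by~\eqref{eq:count1}, with $0\le\theta\le\pi/4$, treating the images in three groups.

The four images along the top and bottom sides lie in the strips $y\le a$ and $y\ge1-a$. As in~\eqref{eq:strips}, they contribute $\lesssim a\,t^{1/4}\le\kappa$.

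On the two images along the right side, the depth is at least $1/3$. The integrand is therefore bounded, by Lemma~\ref{lem:qsquare}, and they contribute $\lesssim a\le\kappa$.

On the two images along the left side, $\rho_\theta(w)\le a/\cos\theta\lesssim a$. A chord meets each of them in length at most $\min\{b/\cos\theta,\,a/\sin\theta\}\lesssim a/(s+\theta)$. Slicing by depth and using Lemma~\ref{lem:qsquare}, we find that they contribute
\[
\lesssim\ a^3\int_0^{\pi/4}\frac{I(\theta)}{s+\theta}\,d\theta,
\qquad\text{where}\quad
I(\theta)=\int_0^{\sqrt2}\min\Big\{t,\frac1{h^4\lambda(h+\theta)}\Big\}\,dh .
\]
Write $\ell=\lambda(s+\theta)$. We have $\lambda(h+\theta)\ge\ell$ for $h\le s$, and $\lambda(h+\theta)\ge1$ for all $h\le\sqrt2$. Thus
\[
I(\theta)\ \le\ \int_0^\infty\min\Big\{t,\frac1{h^4\ell}\Big\}\,dh+\int_s^\infty\frac{dh}{h^4}\ \le\ \frac43\,t^{3/4}\ell^{-1/4}+t^{3/8}\ \lesssim\ t^{3/4}\ell^{-1/4},
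\]
where the last step uses $\ell\le\ln(8t^{1/8})$. So the contribution of these two images is
\[
\lesssim\ a^3t^{3/4}\int_0^{\pi/4}\frac{d\theta}{(s+\theta)\,\lambda(s+\theta)^{1/4}}\ \le\ \frac43\,a^3\,(t\lambda(s))^{3/4}\ =\ \frac43\,\kappa^3 .
\]

The expected number of initial members in $R$ is at most $8kab\lesssim\kappa$. Altogether $\E[|G^t\cap R|]\lesssim\kappa$, with a constant independent of $s$, $t$ and $\kappa$. For small enough $\kappa$, the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Theorem~\ref{thm:upsquare}. For the lower bound, let $t$ be large. For each $\theta\in[t^{-1/8},1/2]$, take $a$ and $b$ from Lemma~\ref{lem:rect} with $s=\theta$. Consider the pairs $(w,w-\rho u_\theta)$ with
\[
w\in[a/8,\,a/4]\times[b/8,\,b/4]\qquad\text{and}\qquad 0<\rho\le a/8 .
\]
Both points lie in $\mathbb H$, and $h_\theta(w)\le a/4+\theta b/4=a/2$. Since $\cos\theta\ge1/2$ and $\sin\theta\ge\theta/2$, the cap $A(\theta,a/2)$ lies in $[0,a]\times[0,b]$. By Lemmas~\ref{lem:vote} and~\ref{lem:rect}, if such a pair applies in round $t+1$, then $w$ is admitted with probability at least $1/2$. Integrating with respect to $\rho\,d\rho\,dw\,d\theta$, we see that this round admits someone with probability
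\[
\gtrsim\ \int_{t^{-1/8}}^{1/2}a^3b\,d\theta\ =\ \frac{\kappa^4}{t}\int_{t^{-1/8}}^{1/2}\frac{d\theta}{\theta\,\lambda(\theta)}\ =\ \frac{\kappa^4}{t}\,\ln\frac{\lambda(t^{-1/8})}{\lambda(1/2)}\ \gtrsim\ \frac{\ln\ln t}{t}.
\]
Summing over $\sqrt T\le t<T$ proves the bound for large $T$. For bounded $T$ it follows from $|G^T|\ge1$.
\end{proof}

\section{Conclusion}

The growth of a group under consensus voting is governed by the time it takes to fill a cap. Estimating this time by the area of a sector, and integrating it over pairs of candidates, gives the orders $T^{1/8}$ for the ball and $\ln T\cdot\ln\ln T$ for the square. Lemma~\ref{lem:sector} and Theorem~\ref{thm:count} hold in every planar convex body, so they offer a starting point for other shapes. We have not treated the other two directions proposed in~\cite{SV}, namely higher dimensions and elections with three or more candidates.

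\begin{thebibliography}{9}

\bibitem{Alon}
N.~Alon, M.~Feldman, Y.~Mansour, S.~Oren, and M.~Tennenholtz.
Dynamics of evolving social groups.
\emph{ACM Transactions on Economics and Computation}, 7(3):\#14, 2019.

\bibitem{BL}
I.~B\'ar\'any and D.~G.~Larman.
Convex bodies, economic cap coverings, random polytopes.
\emph{Mathematika}, 35:274--291, 1988.

\bibitem{Bla}
D.~Black.
On the rationale of group decision-making.
\emph{Journal of Political Economy}, 56:23--34, 1948.

\bibitem{Col}
J.~Colomer.
On the geometry of unanimity rule.
\emph{Journal of Theoretical Politics}, 11(4):543--553, 1999.

\bibitem{Dow}
A.~Downs.
\emph{An Economic Theory of Democracy}.
Harper, 1957.

\bibitem{FF}
N.~Feldheim and O.~N.~Feldheim.
Convergence of the quantile admission process with veto power.
arXiv:1807.05550, 2018.

\bibitem{Hot}
H.~Hotelling.
Stability in competition.
\emph{Economic Journal}, 39(153):41--57, 1929.

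\bibitem{RS}
A.~R\'enyi and R.~Sulanke.
\"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 2:75--84, 1963.

\bibitem{SV}
M.~Suzuki and A.~Vetta.
How many freemasons are there? The consensus voting mechanism in metric spaces.
arXiv:2005.12505, 2020.

\end{thebibliography}

\end{document}
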